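# Exact Spectral Decomposition of the Green Function for the BFKL Pomeron with Running Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the LO BFKL equation with running coupling, heavy-particle thresholds and a Hermitian infrared boundary, without the semi-classical or diffusion approximations. We prove that the discrete eigenfunctions and a single continuum at negative $\omega$ form a complete orthonormal set. We obtain the positions and residues of the high poles with error bounds, and calculate the infrared phase for a sharp boundary. A sum over $N$ poles leaves an explicit remainder of order $1/N$. New particles of mass $M$ move the high poles by a finite factor, yet their effect on the amplitude at fixed $x$ and scale $Q$ is bounded by every power of $Q^2/M^2$ below the first.

## 1 Introduction

The BFKL equation [1] governs the growth of the gluon density at small $x$. Lipatov [2] observed that a running coupling, combined with an infrared boundary condition, produces a sequence of Regge poles. Kowalski, Lipatov and Ross constructed the corresponding Green function in the semi-classical approximation [3] and examined it in [4]. They found numerically that the first seven eigenfunctions are orthonormal to a few per cent, and that the closure sum sharpens towards a $\delta$-function once a continuum at negative $\omega$ is added. They argued that a few poles describe the gluon density and, following [5], that these poles make low-energy data sensitive to very heavy particles. The same approximation was later taken to NLO and fitted to HERA data [6].

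Other work supports this spectral picture without establishing it. The spectrum has been computed numerically with several infrared regulators [7,8] and studied in collinear models [9]. At fixed coupling a cutoff can be treated by the Wiener–Hopf method [10]. The fixed-coupling kernel generates a Lévy process [11,12], of a class whose half-line eigenfunctions were found by Kwaśnicki [13]. For the full kernel with running coupling, we know of no proof of completeness and no error bound on the quantization condition. The obstacle is that the kernel is non-local, so Sturm–Liouville theory does not apply.

Here we supply these proofs. They also change two of the physical conclusions. With a sharp boundary the gluon density never becomes negative, and heavy particles decouple from the amplitude even though they move the poles.

In section 2 we define the Green function and state the spectral results. Section 3 gives two explicit solutions, one with a boundary and one with running coupling. In section 4 we prove orthonormality and completeness, and in section 5 we join the two solutions to obtain the poles and residues. Section 6 treats the convergence and positivity of the gluon density, and section 7 the effect of new physics. We conclude in section 8.

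## 2 The Green Function with an Infrared Boundary

Let $t=\ln(k_T^2/\Lambda^2)$ and $D=-i\partial_t$. The LO kernel is $K=\chi(D)$, with

$$\chi(\nu)=2\psi(1)-\psi(\tfrac12+i\nu)-\psi(\tfrac12-i\nu)=4\ln2-\Psi(\nu),$$

$$\Psi(\nu)=\int ds\,j(s)(1-\cos\nu s)=\sum_{k\ge0}\frac{2\nu^2}{p_k(p_k^2+\nu^2)},\qquad j(s)=\frac1{2\sinh(|s|/2)},\qquad p_k=k+\tfrac12 .\tag{2.1}$$

The function $\Psi$ increases for $\nu>0$ and grows like $2\ln\nu$. Its derivatives are bounded in each strip $|{\rm Im}\,\nu|\le\gamma<\frac12$. We write $\nu_0\approx0.64$ for the positive zero of $\chi$, and $S_0=\int_0^{\nu_0}\chi\,d\nu$.

The inverse coupling $w(t)=1/\bar\alpha_s(t)$ is taken to be positive and Lipschitz for $t\ge t_0$, with

$$w'\ge b_->0,\qquad w(t)=bt\quad\text{for }t\ge t_1 .$$

This includes one-loop running with steps in $\bar\beta_0$ at the thresholds, as in [4]. The constants $b$ and $\Lambda$ are those above the last threshold.

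A phase prescribed separately for each $\omega$ need not come from a Hermitian operator, so we specify the infrared physics by an operator. Functions vanish for $t<t_0$, and we add to $K$ an arbitrary bounded real symmetric operator $W$ acting within $[t_0,t_1]$. We call $W=0$ the *sharp boundary*. On $L^2(t_0,\infty)$ we set

$$H=w^{-1/2}(K+W)\,w^{-1/2},\qquad \mathcal G_\omega=(\omega-H)^{-1}.\tag{2.2}$$

More precisely, write $f=\sqrt w\,u$ and $\Psi[u]=\int\Psi|\hat u|^2d\nu/2\pi$. Then $H$ is the self-adjoint operator of the closed form $4\ln2\,\|u\|^2-\Psi[u]+\langle u,Wu\rangle$. Its domain $\mathcal Q$ consists of the $u$ for which $\int w|u|^2+\Psi[u]$ is finite.

We use $\tau=t-t_0$, and let $X_\gamma$ be the space of functions on $\tau>0$ with finite norm $\|u\|_\gamma=\|e^{\gamma\tau}u\|$.

**Result 1 (completeness).** *For every $W$, the positive spectrum of $H$ is discrete and there is no singular continuous spectrum. The absolutely continuous spectrum is $(-\infty,0]$, with multiplicity one. The normalizable eigenfunctions $f_n$ and the continuum functions $f_\omega$ of eq. (4.6) are orthonormal, and*

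$$\sum_nf_n(t)f_n(t')+\int_{-\infty}^0d\omega\,f_\omega(t)f^*_\omega(t')=\delta(t-t').\tag{2.3}$$

*For the sharp boundary every eigenvalue is positive and non-degenerate.*

**Result 2 (poles and residues).** *Suppose that $0$ is not an eigenvalue, as is the case for $W=0$. Then $(K+W)F=0$ has a real solution $F=\sin(\nu_0\tau+\theta)+G$ on $\tau>0$, with $G\in X_{1/4}$. There are infinitely many positive eigenvalues $\omega_1\ge\omega_2\ge\dots$, non-degenerate for large $n$. For a suitable choice of the multiple of $\pi$ in $\theta$,*

$$\frac{S_0}{b\,\omega_n}=\pi\left(n-\tfrac14\right)+\nu_0t_0-\theta+O(1/n),\tag{2.4}$$

$$f_n(t)=\pm\,\omega_n\sqrt{\frac{2b\,w(t)}{S_0|\chi'(\nu_0)|}}\;\big[F(t)+O(1/n)\big],\tag{2.5}$$

*where the last error is measured in $X_{-1/8}$. For the sharp boundary no multiple of $\pi$ is left undetermined:*

$$\theta=\sum_{k\ge0}\left[\arctan\frac{\nu_0}{p_k}-\arctan\frac{\nu_0}{q_k}\right],\qquad\chi(iq_k)=0,\quad p_k<q_k<p_{k+1}.\tag{2.6}$$

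Eq. (2.4) has the form found semi-classically in [2], and fixes $\omega_n$ up to $O(n^{-3})$. The phase $\eta_{NP}$ of [4] corresponds, as $\omega\to0$, to $-\theta$ modulo $\pi$.

Three elementary facts will be used repeatedly.

(a) Both $w$ and $\Psi$ tend to infinity, so $\mathcal Q$ is compactly embedded in $L^2$ by Rellich's criterion.

(b) We have $\Psi[u]=\frac12\iint j(t-t')|u(t)-u(t')|^2$. For real $u$ and bounded Lipschitz $\rho$ this gives

$$\Psi[\rho^2u,u]=\Psi[\rho u]-\tfrac12\iint j(t-t')\,(\rho(t)-\rho(t'))^2\,u(t)u(t').\tag{2.7}$$

If $\rho=e^{\gamma\min(\tau,N)}$ with $0<\gamma<\frac12$, the last term is bounded by $C\|\rho u\|^2$, uniformly in $N$. Suppose that $\epsilon>0$, $u\in\mathcal Q$, and that on $\tau>0$ the function $(\Psi(D)+\epsilon t-\text{const})u$ is in $L^2$ and has bounded support. Pairing it with $\rho^2u$ gives $\int(\epsilon t-C)\rho^2u^2\le C'$. Letting $N\to\infty$, we find $u\in X_\gamma$ for all $\gamma<\frac12$.

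(c) We have $j(s)\le(1+1/|s|)e^{-|s|/2}$. By Hilbert's inequality, convolution with $j$ from one side of $t_0$ to the other is bounded between $L^2$ spaces with any weights $e^{\gamma\tau}$, $e^{\gamma'\tau}$, where $|\gamma|,|\gamma'|<\frac12$. If $r\in X_\gamma$ and $\Psi(D)r=g\in X_\gamma$ on $\tau>0$, then on the whole line

$$\Psi(D)r=g-1_{\tau<0}\;j*r.\tag{2.8}$$

No term concentrated at $\tau=0$ can occur. Its Fourier transform would be a polynomial, whereas $\Psi$ grows only logarithmically. Thus Parseval's identity allows us to move $\Psi(D)$ across scalar products of such functions.

## 3 Two Explicit Solutions

To count the poles we shall need to vary the frequency. Let $0<\mu\le\nu_0$ and $E=\Psi(\mu)$, with the convention that $W=0$ whenever $\mu<\nu_0$. All constants below are independent of $\mu$.

### 3.1 The Boundary at Fixed Coupling

Let $P=\Psi(D)-E-W$ on $\tau>0$. Under the assumption of Result 2, we show that

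$$\|r\|_\gamma\le C_\gamma\|Pr\|_\gamma\qquad(r\in X_\gamma,\quad 0<\gamma\le\tfrac14),\tag{3.1}$$

and that there is a real $F$ with

$$PF=0,\qquad F=\sin(\mu\tau+\theta)+G,\qquad G\in X_{1/4},\qquad\|F\|_{-1/16}\le C\mu.\tag{3.2}$$

For $W=0$ this $F$ is a special case of the eigenfunctions of [13], and we use the same factorization. From (2.1),

$$\mathcal M(\nu^2)\equiv\frac{\Psi(\nu)-E}{\nu^2-\mu^2}=\sum_k\frac{2p_k}{(p_k^2+\mu^2)(p_k^2+\nu^2)}.\tag{3.3}$$

The coefficients are positive, so the zeros $\nu=\pm iq_k$ interlace the poles: $p_k<q_k<p_{k+1}$. Factorizing the partial sums and passing to the limit gives, with $z=i\nu$,

$$\Psi-E=-\mathcal M(0)(z^2+\mu^2)\,m(z)m(-z),\qquad m(z)=\prod_k\frac{1+z/q_k}{1+z/p_k}.\tag{3.4}$$

For $\frac12\le p<q$ and ${\rm Re}\,z\ge-\frac14$, the modulus of $(1+z/q)/(1+z/p)$ is largest at $z=-\frac14$. Apply this to the pairs $(p_k,q_k)$ and to the pairs $(q_k,p_{k+1})$. Each product is then bounded by a telescoping one, and

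$$|m(z)|\le2,\qquad|1/m(z)|\le2|1+2z|\qquad({\rm Re}\,z\ge-\tfrac14).\tag{3.5}$$

Take $W=0$ and $Pr=g$. By (2.8), $(\Psi(D)-E)r=g+h$ with $h$ supported in $\tau<0$. On the line ${\rm Re}\,z=-\gamma$ the Laplace transforms in $\tau$ obey

$$(1+2z)\,m(z)\,\tilde r=n(z)(\tilde g+\tilde h),\qquad n(z)=\frac{-(1+2z)}{\mathcal M(0)(z^2+\mu^2)\,m(-z)} .$$

The function $n$ is bounded and analytic for ${\rm Re}\,z\le-\gamma$. Hence $n\tilde h$ is the transform of a function supported in $\tau<0$, while the left side is the transform of one supported in $\tau>0$. The two are orthogonal, so the left side has norm at most $\|n\tilde g\|$. With (3.5) this proves (3.1).

Next define $F$ by

$$\tilde F(z)=\frac{\mu\,|m(i\mu)|}{(z^2+\mu^2)\,m(z)} .$$

The product $(\Psi-E)\tilde F$ is a multiple of $m(-z)$, which is bounded and analytic in the left half-plane. Thus $PF=0$ on $\tau>0$. By (3.5), $\tilde F=O(\mu/|z|)$ at large $z$. Moving the inversion contour to ${\rm Re}\,z=-\frac14$ gives (3.2), with

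$$\theta=-\arg m(i\mu)=\sum_k\left[\arctan\frac\mu{p_k}-\arctan\frac\mu{q_k}\right],\qquad0<\theta<\arctan2\mu .\tag{3.6}$$

Now let $W\ne0$. The operator just treated is injective on $X_\gamma$ and has closed range annihilated by $F$. It is therefore semi-Fredholm with negative index. The perturbation $W$ is relatively compact, so it preserves the semi-Fredholm property and the index [14]. A zero mode in $X_\gamma$ would give an eigenfunction of $H$ with $\omega=0$. Hence $P$ is injective, and (3.1) follows.

Since the index is negative, $PF=0$ for some real non-zero $F\in X_{-1/4}$. On the whole line, $(\Psi(D)-E)F=WF-1_{\tau<0}\,j*F$. The right side is square integrable with both weights $e^{\pm\tau/4}$. Divide its transform by $\Psi-E$ and move the contour across the only zeros in the strip, $\nu=\pm\mu$. This shows that $F$ is a sinusoid plus an element of $X_{1/4}$. The sinusoid is non-zero by injectivity, which proves (3.2).

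### 3.2 Running Coupling without Boundary or Thresholds

On the whole line, $(\Psi(D)-E+\epsilon t)A=0$ has the well-known real solution [2,4]

$$A(t)=\sqrt{\frac{\Psi'(\mu)}{8\pi\epsilon}}\int_{{\rm Im}\,\nu=1/4}d\nu\;e^{i\nu t+i\Theta(\nu)/\epsilon},\qquad\Theta(\nu)=\int_0^\nu(\Psi-E)\,d\nu' .\tag{3.7}$$

On ${\rm Im}\,\nu=\gamma>0$ the integrand falls like $|\nu|^{-2\gamma/\epsilon}$. For small $\epsilon$, the function $A_+=1_{\tau>0}A$ therefore lies in $X_\gamma$ for all $\gamma<\frac12$.

Put $S=-\Theta(\mu)$ and $\delta=\epsilon/\mu^3$. For small $\delta$ we claim that

$$A(t)=\cos\left(\mu t-\frac S\epsilon+\frac\pi4\right)+O\big(\delta\,e^{|t|/16}\big),\tag{3.8}$$

uniformly in $\mu$ and $t$. To see this, deform the contour to $\nu=k+iy(k)$, where $y=c\mu(k^2-\mu^2)/(k^2+\mu^2)$ and $c\le\frac1{32}$. The first term of (3.3) gives $|\Psi(k)-E|\ge y^2/c^2$. Also ${\rm Im}\,\Theta=y\,(\Psi(k)-E)+O(|y|^3)$. For small fixed $c$ and $k=\mu s$ it follows that

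$$\frac{{\rm Im}\,\Theta}\epsilon\ \ge\ \frac c{2\delta}\,\frac{(s^2-1)^2}{s^2+1}\,\mathcal M(\mu^2s^2).$$

The right side is smallest for $\mu=\nu_0$, where it grows like $\delta^{-1}\ln|s|$. The contribution away from $s=\pm1$ is thus exponentially small in $1/\delta$. Near $s=\pm1$, the function $\Theta(\mu s)/\mu^3$ is analytic in $(s,\mu)$, including $\mu=0$, and has non-degenerate saddles. The factor $e^{i\nu t}$ and its derivatives are $O(e^{|t|/16})$. Laplace's method now gives (3.8).

The same argument applied to $\dot A=\partial_\epsilon A$ gives, for $\mu=\nu_0$,

$$\dot A(t)=-\frac S{\epsilon^2}\left[\sin\left(\mu t-\frac S\epsilon+\frac\pi4\right)+O\big(\epsilon\,e^{|t|/16}\big)\right].\tag{3.9}$$

Finally, $\int e^{t/4}A\,dt$ is the Fourier transform of $A$ at $\nu=i/4$. It is at least a constant times $\delta^{-1/2}$, because $\Psi(iy)\le0$ for $0\le y\le\frac14$. By (3.8) the region $\tau<0$ contributes only $O(1)$. Hence

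$$\int e^{\tau/4}A_+\,dt\ne0 .\tag{3.10}$$

## 4 Orthonormality and Completeness of the Eigenfunctions

In this section we prove Result 1.

### 4.1 The Nature of the Spectrum

Suppose that the spectral subspace $H\ge a>0$ contained an infinite orthonormal sequence $f_k$. The functions $u_k=f_k/\sqrt w$ would be bounded in $\mathcal Q$, and so would tend to zero in $L^2$ by (a). This contradicts $a\le(4\ln2+\|W\|)\|u_k\|^2$. The positive spectrum is therefore discrete.

For negative $\omega$ we use Mourre's theorem [15], which has been applied to other non-local operators in [16]. Let $R$ be bounded and self-adjoint, and let $U_\lambda$ be a unitary group such that $R_\lambda=U_\lambda RU_\lambda^{-1}$ is $C^2$ in norm. Suppose that on the spectral subspace of an interval, $\partial_\lambda R_\lambda|_0$ exceeds a positive constant plus a compact operator. Then the interval contains no singular continuous spectrum, and its eigenvalues are locally finite. Away from them, the resolvent has continuous boundary values between vectors in the domain of the generator of $U_\lambda$.

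We take $R=(\omega_*-H)^{-1}$ with $\omega_*$ large. Let $\varphi=\varphi_\lambda$ be the flow of a smooth vector field $\xi(t)\partial_t$, with $\xi=0$ for $t\le t_1$ and $\xi=t$ for large $t$. Set $U_\lambda u=\sqrt{\varphi'}\,u\circ\varphi$. This leaves the boundary, the thresholds and $W$ untouched. From (2.1),

$$Ku(t)=\lim_{a\to0}\Big[\int_{|t-t'|>a}j(t-t')u(t')\,dt'+2u(t)\ln a\Big].$$

It follows that $K_\lambda=U_\lambda KU_\lambda^{-1}$ equals $K+2\ln\varphi'$ plus the operator with kernel

$$\sqrt{\varphi'(t)\varphi'(t')}\;j(\varphi(t)-\varphi(t'))-j(t-t').$$

After multiplication by $|t-t'|$ this kernel is smooth, vanishes on the diagonal, and decays exponentially in $|t-t'|$ together with its derivatives. Hence $K_\lambda-K$ is bounded and smooth in $\lambda$ in norm. With $w_\lambda=w\circ\varphi$, so is

$$R_\lambda=w_\lambda^{1/2}(\omega_*w_\lambda-K_\lambda-W)^{-1}w_\lambda^{1/2}.$$

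Writing $\rho=\xi w'/w$, we find

$$\partial_\lambda R_\lambda|_0=\tfrac12(\rho R+R\rho)-\omega_*R\rho R+Rw^{-1/2}(\partial_\lambda K_\lambda|_0)\,w^{-1/2}R=-HR^2+\text{compact}.\tag{4.1}$$

Here we used that $\rho=1$ at large $t$, and that $w^{-1/2}R$ is compact by (a). Mourre's theorem therefore applies on every compact interval of negative $\omega$.

For $W=0$, a virial argument excludes eigenvalues $\omega\le0$. Let $L=\omega w-K$, $Lu=0$ and $u_\lambda(\tau)=\sqrt\lambda\,u(\lambda\tau)$. Regard $w$ as a function of $\tau$, and take Fourier transforms in $\tau$. After a change of variables, $L[u,u_\lambda]=L[u_{1/\lambda},u]=0$ gives

$$\omega\int\big(w(\lambda\tau)-w(\tau)\big)u^*u_\lambda\,d\tau=\int\big(\chi(\nu/\lambda)-\chi(\nu)\big)\hat u^*\hat u_\lambda\frac{d\nu}{2\pi}.$$

Divide by $\lambda-1$ and let $\lambda\to1$. This is allowed because $\tau w'\le Cw$ and $\nu\chi'$ is bounded. We obtain

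$$\omega\int\tau w'|u|^2d\tau=\int\nu\Psi'(\nu)|\hat u|^2\frac{d\nu}{2\pi}>0,\tag{4.2}$$

so $\omega>0$.

### 4.2 The Continuum for Negative $\omega$

Here we work with $u=f/\sqrt w$, so that $H=w^{-1}(K+W)$ on $\mathcal H=L^2(w\,dt)$. We compare $H$ with a solvable operator.

Choose a smooth even $\tilde\chi\le-1$ which equals $\chi$ at large $|\nu|$. Put $\tilde K=\tilde\chi(D)$ and $\tilde S(\nu)=\int_0^\nu\tilde\chi$. On functions on the whole line use the norm $|y|_0^2=\int|\tilde\chi||\hat y|^2d\nu/2\pi$. The operator

$$T=b\tilde K^{-1}t=ib\,d/d\tilde S$$

is self-adjoint, and is diagonalized by Fourier transformation in $\tilde S$. Its eigenfunction with eigenvalue $1/\omega$ is

$$a_\omega(t)=\frac1{2\pi\sqrt{b|\omega|}}\int d\nu\;e^{i\nu t-i\tilde S(\nu)/(b\omega)} .$$

Fix a compact interval $I\subset(-\infty,0)$. Let $\mathcal E_0$ consist of the superpositions $y=\int_Ic(\omega)a_\omega\,d\omega$. On this space $|y|_0^2=\int|\omega||c|^2d\omega$, and $H_0=T^{-1}$ is multiplication by $\omega$.

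Let $\eta$ be smooth, zero for $t\le t_1$ and one for $t\ge t_1+1$. For $t\le t_1+1$, and outside a compact set of $(t,\nu)$, the phase derivative $t-\tilde\chi/(b\omega)$ has modulus at least a constant times $1+|t|$. Each integration by parts gains a factor $(1+|t|)^{-1}(1+|\nu|)^{-1}$. Hence $(1-\eta)a_\omega$ is a Schwartz function depending smoothly on $\omega$. So is

$$s_\omega\equiv(K-\omega bt)\,\eta a_\omega=(K-\tilde K)a_\omega-(K-\omega bt)(1-\eta)a_\omega .\tag{4.3}$$

Define $J:\mathcal E_0\to\mathcal H$ by $Jy=\eta y$. For $c\in C_c^\infty$ we have $\int bt|y|^2dt=\langle y,\tilde KTy\rangle=\int|c|^2d\omega$. Therefore

$$\|Jy\|^2_{\mathcal H}=\int|c|^2d\omega-\int bt(1-\eta^2)|y|^2dt.\tag{4.4}$$

The last term is a compact form, and in particular $J$ is bounded. Moreover $(HJ-JH_0)y=w^{-1}\int c(\omega)s_\omega\,d\omega$. This operator is of trace class, since its kernel is smooth in $\omega\in I$ with values in $\mathcal H$.

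Pearson's theorem [17] states that when $HJ-JH_0$ is of trace class, the strong limit

$$\Omega=\lim_{s\to\infty}e^{isH}Je^{-isH_0}$$

exists on the absolutely continuous subspace. The same holds for the adjoint limit with $J^*$. By (4.4), $\|\Omega y\|_{\mathcal H}^2=\int|c|^2d\omega$. This is the orthonormality of the continuum.

For completeness we must show that $\Omega$ misses no absolutely continuous state. Let $u$ be such a state, with spectral support in the interior of $I$, and suppose that $\Omega^*u=0$. Then $u_s=e^{-isH}u$ tends weakly to zero and $J^*u_s\to0$.

For $v$ in the spectral subspace of $H$ belonging to $I$, we have $bt\,\eta v=\eta KH^{-1}v$. Hence

$$T\eta v-\eta H^{-1}v=\tilde K^{-1}\big([\eta,K]+(K-\tilde K)\eta\big)H^{-1}v .\tag{4.5}$$

The operator in parentheses is bounded on $L^2(dt)$, so the right side is compact in $v$ by (a). Passing to resolvents and using the Stone–Weierstrass theorem, $\zeta(T)\eta-\eta\zeta(H^{-1})$ is compact on this subspace for every continuous $\zeta$ of compact support.

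Choose $\zeta$ supported in $1/I$ with $\zeta(H^{-1})u=u$. Then $y_s=\zeta(T)\eta u_s$ is bounded in $\mathcal E_0$, and $|\eta u_s-y_s|_0\to0$. With scalar products in $\mathcal H$,

$$\|u\|^2_{\mathcal H}=\langle u_s,Jy_s\rangle+\langle u_s,(1-\eta^2)u_s\rangle+\langle u_s,\eta(\eta u_s-y_s)\rangle .$$

The first term tends to zero because $J^*u_s\to0$, and the second does so by (a). For the third, note that for $z\in\mathcal Q$ the product $\langle u_s,z\rangle_{\mathcal H}$ is the form of $K+W$ between $H^{-1}u_s$ and $z$. It is therefore bounded by $C|z|_0$, and the third term also tends to zero. Thus $u=0$.

The absolutely continuous part of $H$ on $I$ is consequently equivalent to multiplication by $\omega$ on $L^2(I)$. Writing $\Omega$ as the Abel limit of the integral of its derivative, and returning to $f=\sqrt w\,u$, we obtain its kernel

$$f_\omega=\sqrt w\,\eta\,a_\omega+\mathcal G_{\omega-i0}\big(s_\omega/\sqrt w\big).\tag{4.6}$$

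By section 4.1 the boundary value exists as a distribution for every negative $\omega$ which is not an eigenvalue. Since $I$ is arbitrary and there is no singular continuous spectrum, (2.3) follows.

### 4.3 Non-degeneracy of the Poles

Let $W=0$, $\omega>0$ and $L=\omega w-K$. Identities of Pohozaev type have been used to prove non-degeneracy for the fractional Laplacian [18]. We use a version with finite translations, which needs no information on the behaviour of $u$ at the boundary.

Take a real solution of $Lu=0$ with $\|u\|=1$. For small $\ell>0$ put $u_\ell(t)=u(t-\ell)$ and $\Delta=u-u_\ell$. Translation invariance of $K$ gives

$$L[\Delta]=L[u_\ell]-L[u]=\omega\int\big(w(t+\ell)-w(t)\big)u^2dt\ \ge\ \omega b_-\ell ,\tag{4.7}$$

and also $L[\Delta]=O(\ell)$.

For any $k_1>0$ we have $\|\Delta\|^2\le k_1^2\ell^2+\Psi[\Delta]/\Psi(k_1)$. Together with $\Psi[\Delta]\le L[\Delta]+4\ln2\,\|\Delta\|^2$, this gives $\Psi[\Delta]=O(\ell)$ and then $\|\Delta\|^2=o(\ell)$.

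To control large $t$, let $\rho=\max(t-t_2,0)$, with $t_2>t_0+1$ so large that $\omega w(t_2)\ge4\ln2+1$. On the support of $\rho$ we have $|L\Delta|\le C\ell|u_\ell|$. Eq. (2.7) applies because $u$ decays exponentially, and gives $\|\rho\Delta\|^2\le C\|\Delta\|^2+C\ell\|\rho\Delta\|$. Hence $\|w\Delta\|^2=o(\ell)$.

Let $N$ be the operator with symbol $\sqrt{\mathcal M(0)}\,(\frac12+z)m(z)$, at $\mu=\nu_0$. By (3.4), $N^*N=-K+B$, where $B$ is a bounded convolution. The operator $N$ preserves support in $\tau\ge0$. By (3.5), $N^{*-1}$ is bounded and preserves support in $\tau\le0$. Eq. (2.8) therefore gives

$$Nu=1_{\tau>0}\,Z,\qquad Z=N^{*-1}(Bu-\omega wu).$$

The estimates on $\Delta$ imply $\|Z-Z_\ell\|^2=o(\ell)$. Consequently

$$L[\Delta]=\|N\Delta\|^2+o(\ell)=\int_0^\ell Z^2d\tau+o(\ell).$$

If $\bar Z$ is the mean of $Z$ over $(0,\ell)$, then

$$\int_0^\ell(Z-\bar Z)^2d\tau\le\frac1\ell\int_0^\ell\|Z-Z_s\|^2ds=o(\ell).$$

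Thus $L[\Delta]=\ell\bar Z^2+o(\ell)$, uniformly on the unit sphere of the finite-dimensional eigenspace. But $\bar Z$ is linear in $u$. If the eigenspace had dimension two or more, we could choose $u$ with $\bar Z=0$ for each $\ell$, contradicting (4.7). This completes the proof of Result 1.

## 5 Positions and Residues of the Poles

We now prove Result 2. With $\epsilon=b\omega$ and $\mu=\nu_0$, the operator $\omega w-K-W$ is

$$L=P+\epsilon t-\epsilon V,\qquad V=t-w/b ,\tag{5.1}$$

where $V$ vanishes for $t>t_1$. We also allow $\mu<\nu_0$, as in section 3, and allow $V$ to be multiplied by a number in $[0,1]$. Throughout, $\delta=\epsilon/\mu^3$ is small.

### 5.1 A Uniform Estimate

The term $\epsilon t$ is not a small perturbation, since the eigenfunctions extend to $t\sim1/\epsilon$. The main step is to show that one linear condition removes this difficulty. If $r\in X_{3/8}$ and $\int e^{\tau/4}r\,dt=0$, then

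$$\|r\|_{1/8}\le C\,\|Lr\|_{1/4},\tag{5.2}$$

with $C$ independent of $\epsilon$.

To prove this, put $g=Lr$ and $y=e^{\tau/4}r$. By (2.8),

$$i\epsilon\,\hat y'(k)+\big(\Psi(k+\tfrac i4)-E\big)\hat y(k)=\hat h(k),\qquad\hat y(0)=0,\qquad\|h\|\le C(\|g\|_{1/4}+\|r\|).\tag{5.3}$$

Pair this equation with $y$ and take the real part. Since $\epsilon t$ is bounded below on the support of $y$, we get $\Psi[y]\le C\|y\|^2+\|h\|^2$. For a sufficiently large fixed $k_1$, the frequencies $|k|>k_1$ therefore contribute at most $\frac12\|y\|^2+\|h\|^2$ to $\|y\|^2$.

For $|k|\le k_1$ we integrate (5.3) outwards from $k=0$. From (2.1),

$${\rm Im}\,\Psi(k+\tfrac i4)=k\sum_l\frac{p_l}{|p_l^2+(k+i/4)^2|^2},$$

and the sum has a positive lower bound on this interval. The solution is thus damped in both directions:

$$|\hat y(k)|\le\frac1\epsilon\left|\int_0^ke^{-c(k^2-k'^2)/\epsilon}|\hat h(k')|\,dk'\right|\le\frac1\epsilon\int e^{-c(k-k')^2/\epsilon}|\hat h(k')|\,dk' .$$

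Young's inequality, combined with the high-frequency bound, gives $\|r\|_{1/4}=\|y\|\le C\epsilon^{-1/2}\|h\|$.

Finally, apply (3.1) to $Pr=g-\epsilon(t-V)r$:

$$\|r\|_{1/8}\le C\|g\|_{1/8}+C\epsilon\|r\|_{1/4}\le C\|g\|_{1/4}+C\epsilon^{1/2}\|r\| .$$

For small $\epsilon$ the last term can be absorbed on the left. This proves (5.2).

### 5.2 The Quantization Condition

For a function $a$ on the whole line, define on $\tau>0$

$$\Gamma a=j*(1_{\tau<0}\,a)-Wa .$$

Then $LA_+=\Gamma A-\epsilon VA$, and by (c) we have $\|\Gamma a\|_{1/4}\le C\sup e^{-|t|/16}|a|$. The role of the Wronskian is played by

$$\{a_1,a_2\}\equiv\langle a_1,\Gamma a_2\rangle-\langle\Gamma a_1,a_2\rangle=\iint_{t>t_0>t'}j(t-t')\big[a_1(t)a_2(t')-a_2(t)a_1(t')\big].$$

Write $\mathsf s=\sin(\mu\tau+\theta)$ and $\mathsf c=\cos(\mu\tau+\theta)$. Whatever the phase,

$$\{\mathsf s,\mathsf c\}=\int_0^\infty s\,j(s)\sin\mu s\,ds=\tfrac12\Psi'(\mu)\equiv\kappa ,\tag{5.4}$$

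and $\kappa/\mu$ is bounded above and below. We have $PG=-\Gamma\mathsf s$ and $P\mathsf c_+=\Gamma\mathsf c$, so

$$\langle F,\Gamma\mathsf s\rangle=-\langle PF,G\rangle=0,\qquad\langle F,\Gamma\mathsf c\rangle=\langle\mathsf s,\Gamma\mathsf c\rangle+\langle PG,\mathsf c\rangle=\kappa .$$

In this notation (3.8) reads

$$A=\mathsf c\,\sin\phi-\mathsf s\,\cos\phi+O\big(\delta e^{|t|/16}\big),\qquad\phi=\frac S\epsilon-\mu t_0+\frac\pi4+\theta .\tag{5.5}$$

For $\mu=\nu_0$ fix a real $v\in C_c^\infty$ with $\langle F,v\rangle=1$. Consider a real solution $u\in\mathcal Q$ of

$$Lu=d\,v,$$

where $d$ is a number. For $\mu<\nu_0$ we consider only $d=0$. By (b) and (3.10) we can write $u=cA_++r$, with $r$ satisfying the conditions for (5.2). That estimate gives $\|r\|_{1/8}\le C(|c|+|d|)$. Hence, in $X_{1/16}$,

$$Pr=d\,v-c\,\Gamma A+O(\epsilon)(|c|+|d|).\tag{5.6}$$

Pairing with $F$ eliminates $r$:

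$$d=c\,\kappa\sin\phi+O(\mu\delta)(|c|+|d|).\tag{5.7}$$

If $c=0$, then $d=0$ and $u=0$. The solutions $(u,d)$ therefore form a space of dimension at most one. In particular **any zero mode of $L$ is non-degenerate and requires $\sin\phi=O(\delta)$.**

It remains to show that each multiple of $\pi$ gives exactly one eigenvalue. Take $\mu=\nu_0$. A solution $(u,d)$ always exists, since $L$ either has a zero mode or is invertible. Normalize it by $c=1$. By (5.5)–(5.7), $P(r+G\cos\phi)=O(|\sin\phi|+\epsilon)$ in $X_{1/16}$. Eq. (3.1) then gives

$$\|u+F\cos\phi\|_{-1/8}\le C(|\sin\phi|+\epsilon).\tag{5.8}$$

Now consider

$$\Pi(\omega)=\langle v,L^{-1}v\rangle=\langle v,u\rangle/d .$$

This is a diagonal matrix element of $\mathcal G_\omega$, so it decreases between its poles. Take a window $|\phi-n\pi|\le a$, with $a$ small and fixed and $n$ large. By (5.8), $\langle v,u\rangle\ne0$ there. Hence every eigenvalue in the window is a pole of $\Pi$, and $\Pi$ has no zero in it. Two poles would enclose a zero, so there is at most one eigenvalue.

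At the ends of the window $\Pi$ has the sign of $-\cot\phi$. It is negative at the smaller $\omega$ and positive at the larger, so there is a pole in between. Each window thus contains exactly one eigenvalue, at $\phi=n\pi+O(\epsilon)$. This proves (2.4), up to a fixed shift of the label $n$ which can be absorbed into $\theta$.

### 5.3 The Residues

Differentiating the equation for $A$ gives $(\Psi(D)-E+\epsilon t)\dot A=-tA$. Pair this with $A_+$ and use (3.8), (3.9) and (5.4):

$$\int_{t_0}^\infty tA^2dt=\{A,\dot A\}=\frac{\kappa S_0}{\epsilon^2}\,(1+O(\epsilon)).\tag{5.9}$$

For an eigenfunction $u=A_++r$ we have $\|r\|_{1/8}\le C$, so $\int wu^2=b\int_{t_0}^\infty tA^2+O(1)$. By (5.8), $u=\pm F+O(\epsilon)$. Normalizing $\sqrt w\,u$ gives (2.5).

### 5.4 Counting the Poles

For $W=0$ we show that the phase (3.6) needs no shift of the label. Fix a large $n$, and let $\mu$ decrease from $\nu_0$ to $0$ along the curve

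$$\epsilon(\mu)=\frac{S(\mu)}{(n+\frac14)\pi+\mu t_0-\theta(\mu)} .$$

On this curve $\phi=(n+\frac12)\pi$, and $\delta=O(1/n)$ because $S=O(\mu^3)$. By (5.7), $L$ has no zero mode, either along the curve or while $V$ is switched off. It has discrete spectrum and its form varies continuously. Its number of negative eigenvalues is therefore constant. At the starting point, by the min–max principle, this is the number of eigenvalues of $H$ above $\epsilon/b$.

At the other end put $V=0$ and $\sigma=\mu\tau$, so that

$$\mu^{-2}L=\mu^{-2}\Psi(\mu D_\sigma)+\delta\,\sigma+\mu^{-2}(\epsilon t_0-E).$$

As $\mu\to0$, eq. (2.1) shows that $\mu^{-2}\Psi(\mu k)$ increases to $\mathcal Dk^2$, with $\mathcal D=14\zeta(3)$. The constant term tends to $-\mathcal D$, and $\delta$ tends to $\delta_*=2\mathcal D/[3\pi(n+\frac14)]$.

For increasing closed forms with compact resolvent, the eigenvalues converge to those of the limiting form [19]. The variation of $\delta$ is handled by bounding it above and below by constants close to $\delta_*$. The limit is the Airy operator $\mathcal D(-\partial_\sigma^2-1)+\delta_*\sigma$. Its boundary condition is Dirichlet, since a function in $H^1(\mathbb R)$ supported in $\sigma\ge0$ vanishes at $\sigma=0$.

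If $-\alpha_k$ are the zeros of ${\rm Ai}$, the $k$-th eigenvalue of this operator is negative exactly when $\frac23\alpha_k^{3/2}<(n+\frac14)\pi$. Since $\frac23\alpha_k^{3/2}=(k-\frac14)\pi+o(1)$, exactly $n$ eigenvalues are negative and none is zero. Thus exactly $n$ poles have $\phi<(n+\frac12)\pi$, and the one in the $n$-th window is $\omega_n$. This completes the proof of Result 2.

## 6 Consequences for the Unintegrated Gluon Density

With $Y=\ln(1/x)$ and a proton impact factor $\Phi_P$, the unintegrated gluon density is $\dot g(x,t)=e^{t/2}(e^{YH}\Phi_P)(t)$. By Result 1 it is exactly a sum over the discrete states plus an integral over the continuum.

### 6.1 Convergence of the Pole Sum

Let $\Phi_1,\Phi_2\in L^2$ have bounded support. Inserting (2.4) and (2.5) and summing over the positive eigenvalues gives, for $0\le Y\le N$,

$$\sum_{n>N}x^{-\omega_n}\langle\Phi_1,f_n\rangle\langle f_n,\Phi_2\rangle=\frac{2\omega_N}{\pi|\chi'(\nu_0)|}\langle\Phi_1,\sqrt wF\rangle\langle\sqrt wF,\Phi_2\rangle+O\!\left(\frac{1+Y}{N^2}\right).\tag{6.1}$$

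The $1/n^2$ fall of the individual terms, estimated in [4], is thus correct. Unless an overlap with $\sqrt wF$ vanishes, the error of an $N$-pole sum is exactly of order $1/N$. The omitted term is independent of $x$ and oscillates in $t$. Adding it explicitly reduces the error to $O(N^{-2})$ at fixed $x$.

### 6.2 Positivity

Let $W$ be zero or a multiplication operator. Write $H=H'+B$, where $B$ has the strictly positive kernel $e^{-|t-t'|/2}/\sqrt{w(t)w(t')}$. Since $j(s)\ge e^{-|s|/2}$, replacing $f$ by $|f|$ does not decrease the form of $H'$. By the Beurling–Deny criterion [20], $e^{YH'}$ preserves positivity. Every term of the expansion in $B$ is therefore non-negative. For non-negative, non-zero $\Phi_1,\Phi_2$ and $Y>0$,

$$\langle\Phi_1,e^{YH}\Phi_2\rangle\ge\int_0^Ydy\,\langle e^{(Y-y)H'}\Phi_1,Be^{yH'}\Phi_2\rangle>0 .\tag{6.2}$$

A non-negative, non-zero impact factor thus gives a positive gluon density for every $x<1$ and almost every $t$. The negative values at large $t$ described in [4] do not occur in the exact solution with such a boundary.

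By the Perron–Frobenius theorem [20], (6.2) also implies $f_1>0$. The true leading pole cannot then decouple from such an impact factor. This agrees with the suggestion in [6] that the state which decouples in that fit is not the ground state.

## 7 Decoupling of New Physics

By (2.4), $n\omega_n\to S_0/(\pi b)$. This limit depends only on the $\beta$-function above the last threshold. Supersymmetry changes $b$ from $7/12$ to $1/4$, and so multiplies the high poles by $7/3$ however heavy the superpartners are. In [5] such shifts were argued to evade the usual decoupling of heavy particles [21]. We now show that they cancel in the amplitude.

Let $H_1$ and $H_2$ be self-adjoint and bounded above by $\bar\omega$. Suppose that their forms agree on functions supported in $t\le t_M=\ln(M^2/\Lambda^2)$. Let $W$ and the impact factors be supported in $t\le t_Q=\ln(Q^2/\Lambda^2)$, with $t_Q<t_M-1$.

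We need only one further property. Every bounded Lipschitz $\rho$ which is constant for $t\le t_Q$ preserves the form domains, and $[H_i,\rho]$ has the kernel $H_i(t,t')(\rho(t')-\rho(t))$. Here $H_i(t,t')$ is real and symmetric, and for some even function $k$ and some $\gamma>0$,

$$|H_i(t,t')|\le k(t-t'),\qquad C_\gamma\equiv\int ds\,k(s)\min(|s|,1)\,e^{\gamma|s|}<\infty .\tag{7.1}$$

For the operator (2.2) this holds for every $\gamma<\frac12$, with $k=\bar\alpha_s(t_0)\,j$. One may take $\bar\omega=\bar\alpha_s(t_0)(4\ln2+\|W\|)$. Neither depends on $M$.

**Result 3 (decoupling).** *With $\omega_\gamma=\bar\omega+\int ds\,k(s)(\cosh\gamma s-1)$,*

$$\big|\langle\Phi_1,(e^{YH_1}-e^{YH_2})\Phi_2\rangle\big|\le2C_\gamma\,Y\,x^{-\omega_\gamma}\left(\frac{eQ^2}{M^2}\right)^{2\gamma}\|\Phi_1\|\,\|\Phi_2\| .\tag{7.2}$$

The proof uses exponential weights in the manner of Combes and Thomas [22]. Let $\rho=e^{\gamma(t-t_M+1)}$ for $t_Q\le t\le t_M-1$, continued as a constant on either side. The operator $\rho H_i\rho^{-1}-H_i$ is bounded. Its symmetric part has the kernel $H_i(t,t')\big(\cosh\ln[\rho(t)/\rho(t')]-1\big)$, whose norm is at most $\omega_\gamma-\bar\omega$. Hence

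$$\|\rho\,e^{yH_i}\Phi_i\|\le e^{\omega_\gamma y}\|\rho\,\Phi_i\|=e^{\omega_\gamma y}\left(\frac{eQ^2}{M^2}\right)^{\gamma}\|\Phi_i\| .\tag{7.3}$$

Let $\xi$ equal one for $t\le t_M-1$, vanish for $t\ge t_M$, and be linear in between. The two theories agree on its support, so as forms

$$H_1\xi^2-\xi^2H_2=[H_1,\xi]\,\xi+\xi\,[H_2,\xi]\equiv Z .$$

The kernel of $Z$ vanishes unless $t$ or $t'$ exceeds $t_M-1$. In that case $\rho(t)\rho(t')\ge e^{-\gamma|t-t'|}$. By (7.1) and Young's inequality, $\|\rho^{-1}Z\rho^{-1}\|\le2C_\gamma$.

Differentiating $\langle e^{yH_1}\Phi_1,\xi^2e^{(Y-y)H_2}\Phi_2\rangle$ with respect to $y$ gives

$$\langle\Phi_1,(e^{YH_1}-e^{YH_2})\Phi_2\rangle=\int_0^Ydy\,\langle e^{yH_1}\Phi_1,Z\,e^{(Y-y)H_2}\Phi_2\rangle .$$

Inserting (7.3) on both sides of $Z$ proves (7.2).

The changes in the pole positions, the residues and the continuum therefore cancel up to a power of $Q^2/M^2$, provided the dynamics below $M$ is held fixed.

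This proof uses neither positivity nor the LO form of the kernel. Condition (7.1) allows additional powers of $\ln|s|$ at small $s$, and of $|s|$ at large $s$, which is how higher-order logarithms enter. The bound thus holds beyond LO for any Hermitian kernel which is bounded above and satisfies the stated conditions.

## 8 Conclusions and Outlook

We have proved that the LO BFKL kernel with running coupling, thresholds and a Hermitian infrared boundary has a complete orthonormal set of eigenfunctions, consisting of discrete states and one continuum at negative $\omega$. The high poles obey Lipatov's quantization condition with a phase error $O(1/n)$, and their residues are determined by a single function $F$. For a sharp boundary all poles are non-degenerate, the phase is given by (2.6), and the gluon density is positive.

Two consequences bear on fits to data. A truncated pole sum omits the term (6.1), which can be restored explicitly. Also, by (7.2), any sensitivity to new particles that does not fall as a power of their mass must come from an approximation or from a change in the assumed infrared dynamics. We have not evaluated the remaining power-suppressed effect for particular masses.

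Results 1 and 2 are restricted to the LO kernel with one-loop running at large $t$. Result 2 is asymptotic in $n$, with constants that depend on the thresholds and on $W$. It remains to extend these two results to NLO, and to regulators such as a gluon mass [7] which are not confined to a bounded range of $t$.

## References

[1] E.A. Kuraev, L.N. Lipatov and V.S. Fadin, Sov. Phys. JETP **44** (1976) 443; I.I. Balitsky and L.N. Lipatov, Sov. J. Nucl. Phys. **28** (1978) 822.

[2] L.N. Lipatov, Sov. Phys. JETP **63** (1986) 904.

[3] H. Kowalski, L.N. Lipatov and D.A. Ross, Eur. Phys. J. **C74** (2014) 2919.

[4] H. Kowalski, L.N. Lipatov and D.A. Ross, "The Behaviour of the Green Function for the BFKL Pomeron with Running Coupling", arXiv:1508.05744.

[5] H. Kowalski, L.N. Lipatov and D.A. Ross, arXiv:1205.6713.

[6] H. Kowalski, L.N. Lipatov, D.A. Ross and O. Schulz, arXiv:1707.01460.

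[7] E. Levin, L.N. Lipatov and M. Siddikov, arXiv:1608.03816.

[8] J. Bartels, C. Contreras and G.P. Vacca, arXiv:1808.07517.

[9] M. Ciafaloni, D. Colferai and G.P. Salam, hep-ph/0007240.

[10] M.F. McDermott, J.R. Forshaw and G.G. Ross, hep-ph/9501311.

[11] G. Marchesini and E. Onofri, JHEP **0407** (2004) 031.

[12] A. Prygarin, C.C. Madjuogang Sandeu and K. Shekh Yusuf, arXiv:2609.18269.

[13] M. Kwaśnicki, Studia Math. **206** (2011) 211, arXiv:1006.0524.

[14] T. Kato, *Perturbation Theory for Linear Operators*, Springer (1976), Theorem IV.5.26.

[15] E. Mourre, Commun. Math. Phys. **78** (1981) 391; W.O. Amrein, A. Boutet de Monvel and V. Georgescu, *$C_0$-Groups, Commutator Methods and Spectral Theory of N-Body Hamiltonians*, Birkhäuser (1996), chapter 7.

[16] A. Ishida, J. Lőrinczi and I. Sasaki, arXiv:2109.01564.

[17] D.B. Pearson, J. Funct. Anal. **28** (1978) 182.

[18] M. Kwaśnicki, arXiv:2311.00713; for monotone potentials see also R.L. Frank, E. Lenzmann and L. Silvestre, Commun. Pure Appl. Math. **69** (2016) 1671.

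[19] B. Simon, J. Funct. Anal. **28** (1978) 377; see also [14], chapter VIII.

[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, vol. IV, Academic Press (1978), section XIII.12.

[21] T. Appelquist and J. Carazzone, Phys. Rev. **D11** (1975) 2856.

[22] J.M. Combes and L. Thomas, Commun. Math. Phys. **34** (1973) 251.
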